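# Detection of a planted cluster above the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a connected set of open edges has been planted in a percolation configuration. Under the null, the edges of a network are open independently with probability $p$. Under the alternative, the edges of an unknown cluster are also forced to be open. Scanning for a large open cluster stops working when $p$ exceeds the percolation threshold $p_c$. We show that the minimax risk nevertheless remains exponentially small on an interval above $p_c$, in the lattice $\mathbb Z^d$ for every $d\ge2$. This settles two problems in percolation theory. First, on that interval the number of open self-avoiding walks is exponentially smaller than its mean, which was known in dimension two and in sufficiently high dimensions. Second, a question of Durrett on paths with exponential intersection tails has a negative answer. Both conclusions hold on every transitive graph with $p_c<1$ that is not a tree.

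## 1. Introduction

Suppose that each edge of a network is open or closed, and that we want to know whether a long open path has been placed there on purpose. Below the percolation threshold, the path gives itself away. Above it, long open paths occur naturally, and one may expect a well-chosen path to blend in with them. This is what happens on a tree. We show that it does not happen just above the threshold when a transitive network has cycles.

### 1.1. Two problems in percolation

*Counting self-avoiding walks.* Let $c_n$ be the number of $n$-step self-avoiding walks from the origin of $\mathbb Z^d$, and let $\mu=\lim c_n^{1/n}$. Let $Z_n$ be the number of these walks that are open in bond percolation with parameter $p$. Since $\mathbb E Z_n=p^nc_n$, almost surely
$$\limsup_{n\to\infty} Z_n^{1/n}\le p\mu. \tag{1.1}$$
The two sides are the *quenched* and *annealed* connective constants. Is there a supercritical range of $p$ in which the inequality is strict? Lacoin proved that there is for $d=2$ [12] and for $d$ sufficiently large [13].

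*Paths with exponential intersection tails.* Consider a distribution on infinite paths from the origin that visit each node finitely often. It has the property $\mathrm{EIT}(\theta)$ if two independent samples share $n$ or more edges with probability $O(\theta^n)$. Such a distribution forces $p_c\le\theta$, and one exists on $\mathbb Z^d$, $d\ge3$, for some $\theta<1$ [8]. Benjamini, Pemantle and Peres [8, Section 5, Question 2], following Durrett, ask whether one exists for *every* $\theta>p_c$. They raise the same question for transient Cayley graphs.

We treat both as problems of detecting an anomalous cluster, in the sense of Arias-Castro, Candès and Durand [5]. Neither is considered in that paper.

### 1.2. Mathematical framework

The network is an infinite, connected, locally finite simple graph $G$ with origin $o$. Each edge $e$ carries a variable $X_e\in\{0,1\}$, and is open when $X_e=1$. A *cluster* $K$ is a finite connected subgraph, identified with its set of edges. The variables are independent, and the hypotheses are
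$$\mathrm H_0:\ X_e\sim\mathrm{Bernoulli}(p)\quad\forall e,$$
$$\mathrm H_{1,K}:\ X_e=1\quad\forall e\in K;\qquad X_e\sim\mathrm{Bernoulli}(p)\quad\forall e\notin K.$$
Let $\mathcal K_m$ be the class of clusters with $m\ge2$ nodes, one of which is $o$. The minimax risk, over randomized tests $T$, is
$$\gamma_m(p)=\inf_T\Big[\mathbb P(T=1\mid \mathrm H_0)+\max_{K\in\mathcal K_m}\mathbb P(T=0\mid \mathrm H_{1,K})\Big].$$
The hypotheses are *asymptotically separable* if $\gamma_m(p)\to0$. The *detection threshold* $p_{\det}$ is the supremum of the $p$ for which this holds.

A prior $\nu$ on $\mathcal K_m$ has likelihood ratio
$$L_\nu=\sum_K\nu(K)\prod_{e\in K}\frac{X_e}{p}. \tag{1.2}$$
Only finitely many edges are involved, so the minimax theorem gives
$$\gamma_m(p)=\max_\nu\mathbb E_p\min(1,L_\nu)\le\max_\nu\mathbb E_p\sqrt{L_\nu}. \tag{1.3}$$
For the uniform prior on self-avoiding walks, $L_\nu=Z_n/\mathbb EZ_n$. This is the link with the first problem.

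### 1.3. The scan statistic and the overlap bound

The method of [5] places a detection threshold between two bounds. One comes from scanning the class of clusters, and the other from a prior under which two independent clusters overlap little.

Here, the scan rejects when some $K\in\mathcal K_m$ is entirely open. Its risk is the probability that the open component of $o$ has at least $m$ nodes. It therefore separates the hypotheses when $p<p_c$ and fails when $p>p_c$.

In the other direction, if $K,K'$ are independent with law $\nu$, then $\mathbb E_pL_\nu^2=\mathbb E\,p^{-|K\cap K'|}$. By the Cauchy–Schwarz inequality,
$$\gamma_m(p)\ge\mathbb E_p\frac{L_\nu}{1+L_\nu}\ge\frac1{1+\mathbb E\,p^{-|K\cap K'|}}. \tag{1.4}$$
Given a distribution with $\mathrm{EIT}(\theta)$, erase the loops of the path and keep its first $m$ nodes. For $p>\theta$, the resulting prior keeps (1.4) bounded away from zero. Hence
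$$p_c\le p_{\det}\le\theta. \tag{1.5}$$
This is the link with the second problem.

### 1.4. Existing theoretical results

The detection of paths in lattices and trees is studied in [6], and further in [5, 9, 10]. General classes of sets are treated in [1], where the square-root moment in (1.3) also appears. Tests based on the largest open component are analyzed in [7].

On trees, Durrett's question has a positive answer by the work of Lyons [14], as noted in [8]. We know of no earlier answer for $\mathbb Z^d$, $d\ge3$.

Lacoin [12] shows that (1.1) is strict for all $p\in(p_c,1)$ when $d=2$, using fractional moments and a change of measure. In [13], he shows that it is strict on an interval above $p_c$ when $d$ is large. That proof counts the open detours along a planted walk and compares the count with expansions in powers of $1/d$. To our knowledge, the remaining dimensions were open.

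### 1.5. New theoretical results

We prove that the first inequality in (1.5) is strict on $\mathbb Z^d$ for every $d\ge2$, with an exponential bound that is uniform over all priors (Theorem 1). The two problems above are settled as a consequence. Among transitive graphs with $p_c<1$, equality holds only for trees (Theorem 2).

The scan ignores some evidence. Given that at least three edges of a unit square are open, all four are open with probability $p/(p+4(1-p))$ under the null. If the planted cluster uses an edge of the square, this probability is at least $p/(p+3(1-p))$. Yet the fourth edge has no effect on connectivity.

The scan of [5] gains by not treating nearly identical clusters separately. In the same spirit, we let clusters that differ by a detour around a short cycle share part of their likelihood. What this gains pays for lowering $p$ by a fixed amount. The minimax risk at a supercritical parameter is then bounded through the risk of the scan at a subcritical one.

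The use of short detours comes from [13], and fractional moments are standard for disordered models, as in [12]. The cycles are modified one at a time, as in Lindeberg's method. For general graphs, we also use the enhancement argument of Aizenman and Grimmett [3]. The new ingredient is Proposition 1, which rests on the local inequality of Lemma A.1.

### 1.6. Structure of the paper

Section 2 treats the lattice and Section 3 treats transitive graphs. Section 4 discusses extensions and open problems. The proofs are gathered in the Supplement that follows.

### 1.7. Notation

We write $\mathbb P_p$ and $\mathbb E_p$ for probability and expectation under the null. The open component of a node $x$ is $\mathcal C_x$, and $|\mathcal C_x|$ is its number of nodes. We write $x\leftrightarrow y$ when $y\in\mathcal C_x$. For a set of edges $A$, $|A|$ is its cardinality. We say that $A$ is *spanned* if the two ends of each edge of $A$ are joined by an open path. Constants $c,C>0$ do not depend on $m$ or on the prior.

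## 2. Clusters in the lattice

### 2.1. A comparison with the scan

We start with a bound that holds in any network. For $0<\eta<1/2$ and an integer $\ell\ge3$, define
$$\delta(\eta,\ell)=\frac{\eta^{5\ell}}{64\,\ell^3}.$$

**Proposition 1.** *Let $\mathcal S$ be a family of edge-disjoint cycles of length at most $\ell$. Suppose that $\eta\le q\le p\le1-\eta$ and $p-q\le\delta(\eta,\ell)$. Let $\mathbb Q$ be independent percolation with parameter $q$ on the edges of these cycles and $p$ elsewhere. For any finitely supported prior $\nu$ on finite sets of edges, the likelihood ratio (1.2) satisfies*
$$\Big(\mathbb E_p\sqrt{L_\nu}\Big)^2\le\mathbb Q\big(\text{some }K\text{ with }\nu(K)>0\text{ is spanned}\big).$$

For $q=p$, this follows at once from the Cauchy–Schwarz inequality. The point is that $p$ can be lowered by an amount that depends neither on the prior nor on the size of the clusters.

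The edges of $\mathbb Z^d$ can be partitioned into unit squares, so there the parameter can be lowered everywhere.

**Theorem 1.** *Let $G=\mathbb Z^d$ with $d\ge2$. Set $\delta=\delta(p_c/2,4)$ and $p_1=p_c+\delta/2$. There is $c>0$ such that, for all $0<p\le p_1$, all $m$ and all priors $\nu$ on $\mathcal K_m$,*
$$\mathbb E_p\sqrt{L_\nu}\le2e^{-cm}. \tag{2.1}$$
*In particular, $\gamma_m(p)\le2e^{-cm}$ for such $p$, and $p_{\det}\ge p_1>p_c$.*

Conversely, (1.5) and [8] give $p_{\det}<1$ for $d\ge3$. In these dimensions, the detection threshold lies strictly inside the supercritical phase.

### 2.2. Self-avoiding walks

The uniform prior on self-avoiding walks answers the first problem.

**Corollary 1.** *Let $d\ge2$, and let $p_1$ and $c$ be as in Theorem 1. For every $p\in(p_c,p_1]$, almost surely,*
$$\limsup_{n\to\infty}Z_n^{1/n}\le e^{-c}p\mu<p\mu.$$

No estimate of $\mu$, and no information on the shape of a typical walk, enters the proof.

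### 2.3. Unpredictable paths

Combining Theorem 1 with (1.5) answers the second.

**Corollary 2.** *For $d\ge2$ and $\theta<p_1$, no distribution on paths in $\mathbb Z^d$ has $\mathrm{EIT}(\theta)$. In particular, the answer to Durrett's question is negative in every dimension $d\ge3$.*

## 3. Clusters in a transitive network

We now assume only that the automorphisms of $G$ act transitively on its nodes. The edges may admit no partition into cycles, and some may lie on no cycle at all. The presence of a cycle is still enough.

**Theorem 2.** *Let $G$ be transitive with $p_c<1$. If $G$ contains a cycle, then there are $p_1\in(p_c,1)$ and $c>0$ such that (2.1) holds for all $0<p\le p_1$, all $m$ and all priors on $\mathcal K_m$. The conclusions of Corollaries 1 and 2 then hold on $G$.*

*Conversely, if $G$ is a tree, then it carries a distribution with $\mathrm{EIT}(p_c)$, and $p_{\det}=p_c$.*

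Thus, a Cayley graph with $p_c<1$ admits $\mathrm{EIT}(\theta)$ for every $\theta>p_c$ if and only if it is a tree.

## 4. Discussion

### 4.1. Extensions

We state these for $\mathbb Z^d$, with $p=p_1$ and $q=p_c-\delta/2$.

*Unknown location.* Consider all clusters with at least $m$ nodes inside a box with $N$ nodes. By Proposition 1 and a union bound, the square of the minimax risk is at most $N\,\mathbb P_q(|\mathcal C_o|\ge m)$. Clusters with $C\log N$ nodes are therefore detectable for $C$ large enough, although the null is supercritical.

*Weaker signals.* Suppose that each edge of $K$ is forced open only with probability $1-\kappa$, independently. A cluster in $\mathcal K_m$ has at most $dm$ edges. Except with probability $e^{-\kappa dm/3}$, at most $2\kappa dm$ of them are left unforced. Condition on this event and apply Proposition 1 to the set of forced edges.

If such a set is spanned, then opening at most $2\kappa dm$ further edges gives $|\mathcal C_o|\ge m$. Raising $q$ to a fixed $q'\in(q,p_c)$ opens each closed edge independently with probability at least $q'-q$. So the right-hand side in Proposition 1 is at most
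$$(q'-q)^{-2\kappa dm}\,\mathbb P_{q'}(|\mathcal C_o|\ge m).$$
The minimax risk thus remains exponentially small for small $\kappa>0$.

### 4.2. On computing the test

Our test comes from the minimax theorem and depends on a least favorable prior. We do not know whether a test running in polynomial time succeeds above $p_c$.

### 4.3. Open theoretical problems

The interval in Theorem 1 is explicit but very short, and we have not tried to optimize it. We do not decide whether (1.1) is strict for all $p\in(p_c,1)$ when $d=3$, or whether it becomes an equality for $p$ near $1$ in high dimensions.

The proof uses the fact that any edge of a cycle can be bypassed by the others. It does not apply as it stands to site percolation or to oriented percolation.

## Supplement: Technical arguments

### A. General bounds on the risk

Fix a cycle with edge set $S$, where $|S|\le\ell$. For $A\subset S$ and $x\in\{0,1\}^S$, let
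$$w^r_A(x)=r^{-|A|}\prod_{e\in A}x_e.$$

**Lemma A.1.** *Let $p,q$ be as in Proposition 1. There are functions $v_A\ge0$ on $\{0,1\}^S$, indexed by $A\subset S$, such that:*

1. *$\mathbb E_qv_A=1$;*
2. *if $v_A(x)>0$, then $A$ is spanned in $x$;*
3. *for all coefficients $a_A\ge0$,*
$$\mathbb E_p\Big(\sum_Aa_Aw_A^p\Big)^{1/2}\le\mathbb E_q\Big(\sum_Aa_Av_A\Big)^{1/2}.$$

*Proof.* Put $R=\eta^{-\ell}\ge8$ and $\varepsilon=1/(4\ell R)$. Let $x^*$ be the configuration with every edge open, and $x^e$ the one in which only $e$ is closed. Define
$$h=\frac1{|S|}\sum_{e\in S}\frac{\mathbf 1_{\{x^e\}}}{\mathbb P_q(x^e)}-\frac{\mathbf 1_{\{x^*\}}}{\mathbb P_q(x^*)}.$$
Then $\mathbb E_qh=0$ and $|h|\le R$. Set
$$v_\varnothing=1,\qquad v_A=w_A^q+\varepsilon h\quad(A\ne\varnothing).$$

The function $h$ is negative only at $x^*$, where $w_A^q\ge1>\varepsilon R$. So $v_A\ge0$, and (1) is clear. If $v_A(x)>0$, then either $A$ is open or exactly one edge of the cycle is closed. This gives (2).

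We turn to (3), which is trivial if $a_A=0$ for all $A\neq\varnothing$. By homogeneity, assume that $\sum_{A\ne\varnothing}a_A=1$. Write
$$b=a_\varnothing,\qquad Y_r=\sum_{A\ne\varnothing}a_Aw_A^r.$$
For $r\in[\eta,1-\eta]$, we have
$$0\le Y_r\le R,\quad \mathbb E_rY_r=1,\quad|\partial_rY_r|\le\frac\ell\eta Y_r,\quad|\partial_r\mathbb P_r(x)|\le\frac\ell\eta\mathbb P_r(x). \tag{A.1}$$
We compare the loss from lowering $p$ with the gain from adding $\varepsilon h$. Both will be measured in units of $(1+b)^{-3/2}$.

*The loss.* Let $\psi(r)=\mathbb E_r\sqrt{b+Y_r}$. A configuration at which $b+Y_r$ vanishes does so for every $r$, and contributes nothing.

If $b\le1$, differentiating and using (A.1) gives
$$|\psi'(r)|\le\frac\ell\eta\Big(\sqrt{1+R}+\tfrac12\sqrt R\Big).$$
If $b>1$, let $g(y)=\sqrt{b+y}-\sqrt b-y/(2\sqrt b)$. For $y\ge0$,
$$|g(y)|\le\frac{y^2}{8b^{3/2}},\qquad|g'(y)|\le\frac{y}{4b^{3/2}}.$$
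Since $\mathbb E_rY_r$ does not depend on $r$,
$$|\psi'(r)|=\big|\partial_r\mathbb E_rg(Y_r)\big|\le\frac\ell\eta\cdot\frac{3R^2}{8b^{3/2}}.$$
As $R\ge8$, both cases give $|\psi'(r)|\le(2\ell R^2/\eta)(1+b)^{-3/2}$. Therefore
$$\psi(p)-\psi(q)\le(p-q)\,\frac{2\ell R^2}{\eta}\,(1+b)^{-3/2}. \tag{A.2}$$

*The gain.* For $0\le t\le\varepsilon$, let $\varphi(t)=\mathbb E_q\sqrt{b+Y_q+th}$. This function is continuous, $\varphi(0)=\psi(q)$, and $\varphi(\varepsilon)$ is the right-hand side of (3).

For $t>0$, let $y_e$ and $y_*$ be the values of $Y_q+th$ at $x^e$ and $x^*$. They are positive, and $y_*\le R$. By the definition of $h$ and the convexity of $y\mapsto(b+y)^{-1/2}$,
$$\varphi'(t)=\frac1{2|S|}\sum_{e\in S}\Big[(b+y_e)^{-1/2}-(b+y_*)^{-1/2}\Big]\ge\frac{(b+y_*)^{-3/2}}4\cdot\frac1{|S|}\sum_{e\in S}(y_*-y_e).$$
Closing $e$ removes from $Y_q$ exactly the terms with $e\in A$. Hence
$$\frac1{|S|}\sum_{e\in S}(y_*-y_e)\ge\sum_{A\ne\varnothing}a_Aq^{-|A|}\frac{|A|}{|S|}-2\varepsilon R\ge\frac1{2\ell}.$$
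Using $b+y_*\le R(1+b)$ and integrating over $t$, we obtain
$$\varphi(\varepsilon)-\psi(q)\ge\frac{(1+b)^{-3/2}}{32\,\ell^2R^{5/2}}. \tag{A.3}$$

By (A.2) and (A.3), $\psi(p)\le\varphi(\varepsilon)$ whenever $p-q\le\eta/(64\ell^3R^{9/2})$. This bound is at least $\delta(\eta,\ell)$, which proves (3). ∎

*Proof of Proposition 1.* Let $S_1,\dots,S_N$ be the cycles of $\mathcal S$ that share an edge with some set in the support of $\nu$, and let $U$ be their union. For $0\le i\le N$, let $\mathbb Q_i$ be percolation with parameter $q$ on $S_1,\dots,S_i$ and $p$ elsewhere. Define
$$L_i=\sum_K\nu(K)\prod_{j\le i}v_{K\cap S_j}(X_{S_j})\prod_{j>i}w^p_{K\cap S_j}(X_{S_j})\prod_{e\in K\setminus U}\frac{X_e}p,$$
where the functions in the $j$th factor are those attached to the cycle $S_j$. Then $L_0=L_\nu$ and $\mathbb Q_0=\mathbb P_p$.

The variables outside $S_i$ have the same law under $\mathbb Q_{i-1}$ and $\mathbb Q_i$. Given these variables, grouping the sets $K$ according to $A=K\cap S_i$ gives
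$$L_{i-1}=\sum_Aa_Aw_A^p,\qquad L_i=\sum_Aa_Av_A,$$
with the same coefficients $a_A\ge0$. Lemma A.1(3) yields $\mathbb E_{\mathbb Q_{i-1}}\sqrt{L_{i-1}}\le\mathbb E_{\mathbb Q_i}\sqrt{L_i}$.

The measures $\mathbb Q_N$ and $\mathbb Q$ agree on the edges on which $L_N$ depends. By independence and Lemma A.1(1), $\mathbb E_{\mathbb Q}L_N=1$. Hence, by the Cauchy–Schwarz inequality,
$$\mathbb E_p\sqrt{L_\nu}\le\mathbb E_{\mathbb Q}\sqrt{L_N}\le\mathbb Q(L_N>0)^{1/2}.$$
If $L_N>0$, all the factors are positive for some $K$ in the support of $\nu$. That $K$ is spanned, by Lemma A.1(2). ∎

**Lemma A.2.** *For a fixed prior $\nu$, the quantity $\mathbb E_p\sqrt{L_\nu}$ is nondecreasing in $p$.*

*Proof.* Let $p'<p$. Obtain $X'$ from $X\sim\mathbb P_p$ by keeping each open edge independently with probability $p'/p$. Then $X'\sim\mathbb P_{p'}$. Given $X$, the likelihood ratio of $X'$ at parameter $p'$ has mean equal to that of $X$ at parameter $p$. Apply Jensen's inequality. ∎

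### B. Component sizes

We use two published results.

**Sharpness** [2, 11, 15]. On a transitive graph, $\mathbb E_p|\mathcal C_o|<\infty$ for every $p<p_c$.

**Tree-graph inequality** [4]. In any independent bond percolation with $\bar\chi=\sup_x\mathbb E|\mathcal C_x|<\infty$, we have $\mathbb E|\mathcal C_o|^j\le(2j-3)!!\,\bar\chi^{2j-1}$ for $j\ge1$.

The last bound is at most $j!\,(2\bar\chi^2)^j$. Summing the exponential series and using Markov's inequality gives
$$\mathbb P(|\mathcal C_o|\ge m)\le2\exp\big(-m/(4\bar\chi^2)\big). \tag{B.1}$$

In the rest of this section, $G$ is transitive of degree $D$, contains a cycle, and has $p_c<1$. A *bridge* is an edge that lies on no cycle. There are finitely many orbits of edges, so for some $\ell$, every other edge lies on a cycle of length at most $\ell$. Call such cycles *short*.

Fix a maximal family $\mathcal S$ of edge-disjoint short cycles, and call their edges *marked*. By maximality, every short cycle contains a marked edge. Let $\mathbb Q_{s,r,t}$ be percolation with parameter $s$ on marked edges, $t$ on bridges, and $r$ on the remaining edges.

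The next lemma follows the method of [3].

**Lemma B.1.** *For $0<\eta<1/2$, there is $B\ge1$ with the following property. If $s,r,t\in[\eta,1-\eta]$ and $s\le r$, then for all nodes $x,y$,*
$$\mathbb Q_{s,r,t}(x\leftrightarrow y)\le\mathbb Q_{u,u,t}(x\leftrightarrow y),\qquad u=r-\frac{r-s}{B+1}.$$

*Proof.* Assume that $x\ne y$. Take the edges of a large ball containing $x$ and $y$, and add all the short cycles through them. These finite subgraphs exhaust $G$, so it suffices to work in one of them. In it, each edge $e$ that is not a bridge of $G$ lies on a short cycle $S_e$. Choose a marked edge $f(e)$ of $S_e$.

Suppose that $e$ is pivotal for $\{x\leftrightarrow y\}$. Open $e$ and choose a self-avoiding open path from $x$ to $y$. It uses $e$, so its first and last nodes on $S_e$, say $z$ and $z'$, are distinct. Modify the configuration in two steps:

- Close every edge with an end on $S_e$, except the edge by which the path reaches $z$ (if $z\neq x$) and the edge by which it leaves $z'$ (if $z'\neq y$).
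- Open the arc of $S_e$ from $z$ to $z'$ that contains $f(e)$.

Now $x\leftrightarrow y$. If $f(e)$ is closed, the rest of the arc consists of two dead ends attached at $z$ and $z'$. These contain neither $x$ nor $y$, except possibly as $z$ and $z'$. A self-avoiding open path from $x$ to $y$ would then use only edges outside $S_e$ that were open originally. This contradicts the pivotality of $e$. So $f(e)$ is pivotal in the new configuration.

The modification affects a fixed set of at most $\ell D$ edges. Whenever all parameters lie in $[\eta,1-\eta]$, it follows that
$$\mathbb Q(e\text{ is pivotal})\le(2/\eta)^{\ell D}\,\mathbb Q(f(e)\text{ is pivotal}).$$
Each marked edge equals $f(e)$ for a bounded number of edges $e$. By Russo's formula, $F=\mathbb Q_{s,r,t}(x\leftrightarrow y)$ satisfies $\partial_rF\le B\,\partial_sF$, with $B$ depending only on $\eta$, $\ell$ and $D$.

Thus $F$ is nondecreasing along the segment $(s+B\tau,\,r-\tau,\,t)$, for $0\le\tau\le(r-s)/(B+1)$. This segment ends at $(u,u,t)$. ∎

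**Lemma B.2.** *For every $0<u<p_c$, there is $t\in(p_c,1)$ such that $|\mathcal C_o|$ has finite mean under $\mathbb Q_{u,u,t}$.*

*Proof.* Let $k$ be the number of bridges at a node. Let $\chi(u)$ be the expected number of nodes reached from a given node, itself included, by open paths that use no bridge. By transitivity, neither depends on the node. By sharpness, $\chi(u)<\infty$ for $u<p_c$. If $k=0$, we are done.

Let $k\ge1$. The components of $G$ with its bridges removed, which we call *pieces*, are joined by the bridges into a tree. After entering a piece through a bridge, the open component meets on average $k\chi(u)-1$ further bridges. These lead to distinct unexplored pieces. Setting $M(u,t)=t(k\chi(u)-1)$, independence gives
$$\mathbb E_{\mathbb Q_{u,u,t}}|\mathcal C_o|=\chi(u)\Big(1+tk\chi(u)\sum_{j\ge0}M(u,t)^j\Big).$$
By sharpness, $M(v,v)<1$ for all $v<p_c$. Letting $v\uparrow p_c$, we get $p_c\big(k\chi(p_c-)-1\big)\le1$.

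Every node lies on a cycle, so $\chi$ is strictly increasing on $(0,p_c)$. Indeed, in the monotone coupling of parameters $u<v$, with positive probability all the edges at $o$ are closed at $u$ and open at $v$. Therefore $M(u,p_c)<1$, and $M(u,t)<1$ for $t$ slightly larger than $p_c$. ∎

### C. Proofs of the main results

*Proof of Theorem 1.* Read the directions $1,\dots,d$ cyclically. Let $\mathcal S_i$ consist of the unit squares in directions $i$ and $i+1$ whose lowest corner $z$ has $z_i$ even and $z_{i+1}$ odd.

Consider an edge in direction $i$ with lower end $z$. If $z_i$ is even, it lies in exactly one square of $\mathcal S_i$ and none of $\mathcal S_{i-1}$. If $z_i$ is odd, the reverse holds. So $\mathcal S=\bigcup_i\mathcal S_i$ partitions the edges of $\mathbb Z^d$.

Apply Proposition 1 with $\eta=p_c/2$, $\ell=4$, $p=p_1$ and $q=p_c-\delta/2$. Its conditions hold because $0<p_c\le1/2$. If some $K\in\mathcal K_m$ is spanned, then $|\mathcal C_o|\ge m$. Hence
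$$\mathbb E_{p_1}\sqrt{L_\nu}\le\mathbb P_q(|\mathcal C_o|\ge m)^{1/2}.$$
Sharpness and (B.1) give (2.1) at $p_1$, and Lemma A.2 extends it to $p\le p_1$. The bound on the risk follows from (1.3). ∎

*Proof of Corollary 1.* An $n$-step self-avoiding walk from $o$ is determined by its set of edges, which belongs to $\mathcal K_{n+1}$. The uniform prior gives $L_\nu=Z_n/(p^nc_n)$. By (2.1) and Markov's inequality,
$$\mathbb P_p\big(Z_n\ge e^{-cn}p^nc_n\big)\le2e^{-cn/2}.$$
The Borel–Cantelli lemma completes the proof. ∎

*Proof of Corollary 2.* By (1.5) and Theorem 1, $\mathrm{EIT}(\theta)$ implies $\theta\ge p_{\det}\ge p_1$. ∎

*Proof of Theorem 2.* Suppose that $G$ contains a cycle. Since $p_c\ge1/(D-1)$, we can choose $\eta>0$ with $2\eta\le p_c\le1-2\eta$. Take $\ell$, $\mathcal S$ and $B$ from Section B, and set
$$\delta=\delta(\eta,\ell),\qquad q=p_c-\frac\delta2,\qquad u_0=p_c-\frac{\delta}{4(B+1)}.$$
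Let $t_0>p_c$ be given by Lemma B.2 for $u_0$. Choose $p_1>p_c$ so close to $p_c$ that
$$p_1\le t_0,\qquad p_1\le p_c+\frac\delta2,\qquad p_1-\frac{p_1-q}{B+1}\le u_0.$$
This is possible because all three inequalities are strict at $p_1=p_c$.

Let $\mathbb Q=\mathbb Q_{q,p_1,p_1}$. By Lemma B.1, monotonicity in the parameters, and transitivity,
$$\sup_x\mathbb E_{\mathbb Q}|\mathcal C_x|\le\mathbb E_{\mathbb Q_{u_0,u_0,t_0}}|\mathcal C_o|<\infty.$$
Proposition 1 and (B.1) now give
$$\mathbb E_{p_1}\sqrt{L_\nu}\le\mathbb Q(|\mathcal C_o|\ge m)^{1/2}\le2e^{-cm}.$$
Lemma A.2 extends this to $p\le p_1$. The proofs of the two corollaries apply without change.

If $G$ is a tree with $p_c<1$, it is regular of degree $D\ge3$, and $p_c=1/(D-1)$. Two independent nonbacktracking walks from $o$ share at least $n\ge1$ edges with probability $D^{-1}(D-1)^{-(n-1)}\le p_c^{\,n}$. This is $\mathrm{EIT}(p_c)$, and (1.5) gives $p_{\det}=p_c$. ∎
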